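# Quantization of Lie bialgebras as a change of variables

Claude

*Autonomous unpublished manuscript*

**Abstract**

This paper gives a short proof of the main theorem of [EK2]: the Etingof–Kazhdan functor from Lie bialgebras to quantized universal enveloping (QUE) algebras is an equivalence of categories. We write both kinds of objects as triples of linear maps on one module, so that quantization becomes a change of variables. This change of variables is inverted by iteration, and Nakayama's lemma shows that it matches the two sets of axioms. The proof uses neither the Grothendieck–Teichmüller semigroup nor props. It applies to every universal quantization, over every local Artinian or pro-Artinian $\mathbb Q$-algebra.

## 1. Classical and quantum structures on a single module.

### 1.1. *Notation.*

Let $K$ be a commutative local Artinian or pro-Artinian $\mathbb Q$-algebra with maximal ideal $I$ and residue field $k$, for example $k[[h]]$. As in [EK2], modules are topologically free, that is, of the form $\varprojlim V\otimes K/I^n$ with $V$ a free abelian group of any rank. Tensor products are completed. We consider two categories:

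- $LBA_0(K)$ consists of Lie bialgebras whose cocommutator $\delta$ vanishes modulo $I$.
- $HA_0(K)$ consists of QUE algebras, i.e. Hopf algebras $H$ such that $H/IH$ is the enveloping algebra of a Lie algebra over $k$.

Until the last step of Section 2.4, $K$ denotes any commutative local $\mathbb Q$-algebra in which **$I$ is nilpotent**. Topologically free modules are then free, and so are their direct summands. A map of free modules which is bijective modulo $I$ is bijective.

Antipodes can be ignored. Indeed, let $H$ be a bialgebra, free over $K$, with $H/IH=U(\mathfrak g)$. In the convolution algebra $\operatorname{End}H$, the identity map is invertible modulo the nilpotent ideal $\operatorname{Hom}(H,IH)$. So $H$ has an antipode, which is bijective because it is bijective modulo $I$. Bialgebra maps preserve antipodes.

Let $\mathfrak a\in LBA_0(K)$, and let $m,\Delta$ be the usual product and coproduct of $U(\mathfrak a)$. By the Poincaré–Birkhoff–Witt theorem, multiplication identifies $\bigoplus_p S^p\mathfrak a$ with $U(\mathfrak a)$, where $S^p\mathfrak a\subset\mathfrak a^{\otimes p}$ is the module of symmetric tensors. By the cocycle identity, $\delta$ extends uniquely to $U(\mathfrak a)$ so that
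$$\delta(uv)=\delta(u)\Delta(v)+\Delta(u)\delta(v).\tag{1.1}$$

### 1.2. *Universal quantizations.*

A *word* in some operations is a map between tensor powers built from these operations and permutations, by composition and tensor product. Its *weight* is the number of occurrences of $\delta$.

**Definition.** A *universal quantization* equips $U(\mathfrak a)$, for every $K$ and every $\mathfrak a\in LBA_0(K)$, with a product and a coproduct
$$m+m_1+m_2+\cdots,\qquad \Delta+D_1+D_2+\cdots,\tag{1.2}$$
subject to three conditions.

(Q1) Each component $m_n^{p,p';q}:S^p\mathfrak a\otimes S^{p'}\mathfrak a\to S^q\mathfrak a$ of $m_n$, and each component $D_n^{p;q,q'}:S^p\mathfrak a\to S^q\mathfrak a\otimes S^{q'}\mathfrak a$ of $D_n$, is a fixed finite $\mathbb Q$-linear combination of words of weight $n$ in the commutator and cocommutator.

(Q2) $D_1-D_1^{op}=\delta$.

(Q3) The operations (1.2), with the usual unit and counit, form a bialgebra.

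Denote this bialgebra by $\widehat Q(\mathfrak a)$. Setting $\widehat Q(f)=U(f)$ on morphisms gives a functor $\widehat Q:LBA_0(K)\to HA_0(K)$.

The Etingof–Kazhdan functor is, by definition, the functor attached to the universal quantization constructed in [EK1, Chapter 10]. See Remark 2 in the introduction of [EK1], and [EK2, Section 1.3]. The existence of this functor is presupposed in the statement of the main theorem. We use nothing about it beyond (Q1)–(Q3). Ševera [S] gave another construction of a universal quantization.

**Remarks.** 1. It is enough to know (Q2) on $\mathfrak a$, as in Drinfeld's definition [Dr1]. Since $\delta$ can be rescaled, the bialgebra axioms hold in each weight separately. Antisymmetrizing the weight one part of the multiplicativity of the coproduct shows that $D_1-D_1^{op}$ obeys (1.1).

2. Universal formulas cannot deform the unit or counit, because a nonempty word in the commutator and cocommutator has at least one input and one output.

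3. If the coefficients in (Q1) lie in a larger field, read that field for $\mathbb Q$ throughout.

### 1.3. *Triples.*

We now split a coproduct into its symmetric and antisymmetric parts. For products, this is the polarization of Livernet–Loday and Markl–Remm [MR].

Let $B$ be a free $K$-module and $A=K\cdot1\oplus B$. Given maps $m:B\otimes B\to B$ and $c,\delta:B\to B\otimes B$, extend $m$ to $A$ with unit $1$, and put
$$\delta(1)=0,\qquad \Delta(1)=1\otimes1,\qquad \Delta(b)=b\otimes1+1\otimes b+c(b)\quad(b\in B).$$
The projection $A\to K$ serves as the counit.

**Definition.** We call $x=(m,c,\delta)$ a *triple* on $B$ if $c^{op}=c$, $\delta^{op}=-\delta$, $\delta\equiv0 \bmod I$, and $(A/IA,m,\Delta)$ is the enveloping bialgebra of a Lie algebra. A *morphism* of triples is a linear map commuting with $m$, $c$ and $\delta$.

No associativity or compatibility is required over $K$ itself. Let $\sigma$ exchange the second and third tensor factors, and let $\tau$ permute three factors cyclically. For a triple $x$, put
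$$\begin{aligned}
E_1&=m(m\otimes \mathrm{id})-m(\mathrm{id}\otimes m),\\
E_2&=(\Delta\otimes \mathrm{id})\Delta-(\mathrm{id}\otimes\Delta)\Delta,\\
E_3&=\Delta m-(m\otimes m)\sigma(\Delta\otimes\Delta),\\
E_4&=\delta m-(m\otimes m)\sigma(\delta\otimes\Delta+\Delta\otimes\delta),\\
E_5&=(\Delta\otimes \mathrm{id})\delta-(\mathrm{id}\otimes\delta)\Delta-\sigma(\delta\otimes \mathrm{id})\Delta,\\
E_6&=(\mathrm{id}+\tau+\tau^2)(\delta\otimes \mathrm{id})\delta.
\end{aligned}\tag{1.3}$$
The weights $w_1,\dots,w_6$ of these expressions are $0,0,0,1,1,2$.

**Definition.** A triple is *classical* if all $E_i$ vanish, i.e. if it is a co-Poisson bialgebra. It is *quantum* if $m$ and $D=\Delta+\delta/2$ make $A$ a bialgebra.

Quantum triples are the same thing as QUE algebras, with the same morphisms. To a QUE algebra with coproduct $D$ one assigns the kernel $B$ of the counit, with $\Delta=(D+D^{op})/2$ and $\delta=D-D^{op}$.

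For $i\le3$, let $E_i'$ be $E_i$ with $\Delta$ replaced by $\Delta+\delta/2$. For $i\ge4$, let $E_i'=E_i$.

**Proposition 1.1.** *All $E_i'$ vanish on a quantum triple.*

*Proof.* For $i\le3$ this is the definition. Both $D=\Delta+\delta/2$ and $D^{op}=\Delta-\delta/2$ are multiplicative. Subtracting these two identities gives $E_4=0$.

Write $(D\otimes\mathrm{id})D(u)=u_1\otimes u_2\otimes u_3$. Then
$$(D\otimes\mathrm{id})\delta=(\mathrm{id}\otimes\delta)D+\sigma(\delta\otimes\mathrm{id})D,$$
because both sides send $u$ to $u_1\otimes u_2\otimes u_3-u_2\otimes u_3\otimes u_1$. The same holds for the coassociative map $D^{op}$, and the average of the two identities is $E_5=0$.

Finally, $E_6=0$ is dual to the Jacobi identity for the commutator of an associative product. $\square$

### 1.4. *Classical triples and Lie bialgebras.*

For any triple, define $m^{(n)}:B^{\otimes n}\to B$ and $c^{(n)}:B\to B^{\otimes n}$ by
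$$m^{(1)}=c^{(1)}=\mathrm{id},\qquad m^{(n+1)}=m^{(n)}(m\otimes\mathrm{id}^{\otimes (n-1)}),\qquad c^{(n+1)}=(c\otimes\mathrm{id}^{\otimes (n-1)})c^{(n)}.$$

**Lemma 1.2.** *For each $b\in B$, one has $c^{(n)}(b)=0$ for all large $n$.*

*Proof* (cf. [EE]). This holds modulo $I$, since it holds in an enveloping algebra. Suppose that $c^{(n)}(b)\in I^jB^{\otimes n}$. This element is a finite sum of pure tensors with coefficients in $I^j$. So for large $l$,
$$c^{(n+l-1)}(b)=(c^{(l)}\otimes\mathrm{id}^{\otimes(n-1)})c^{(n)}(b)\in I^{j+1}B^{\otimes(n+l-1)}.$$
Since $I$ is nilpotent, the lemma follows. $\square$

We may therefore define, for any triple,
$$e=\sum_{n\ge1}\frac{(-1)^{n-1}}{n}\,m^{(n)}c^{(n)},\qquad \pi_p=\frac1{p!}\,e^{\otimes p}c^{(p)}\quad(p\ge1).\tag{1.4}$$
Note that $e$ is the identity on $\operatorname{Ker}c$.

For $\mathfrak a\in LBA_0(K)$, let $x(\mathfrak a)$ be the triple on the augmentation ideal of $U(\mathfrak a)$ given by the usual $m,\Delta$ and by (1.1).

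The next proposition is a form of the Cartier–Milnor–Moore theorem (see [MM] and [Dr2, Proposition 3.7]). We include the standard proof by the Eulerian idempotent $e$ (see [P]).

**Proposition 1.3.** *(i) For the triple $x(\mathfrak a)$, the map $\pi_p$ is the projection onto $S^p\mathfrak a\subset\mathfrak a^{\otimes p}$.*

*(ii) The functor $\mathfrak a\mapsto x(\mathfrak a)$ is fully faithful.*

*(iii) For a classical triple $x$, the module $\mathfrak a=e(B)$ is an object of $LBA_0(K)$, and its inclusion induces an isomorphism $x(\mathfrak a)\to x$.*

*Proof.* (i) Let $a\in\mathfrak a$ and $u=\exp(sa)-1$, where $s$ is a formal variable. Then $c(u)=u\otimes u$. Hence $e(u)=\log(1+u)=sa$ and $\pi_p(u)=s^pa^{\otimes p}/p!$. Thus $\pi_p(a^r)$ equals $a^{\otimes p}$ if $r=p$, and $0$ otherwise. The powers $a^r$, $r\ge1$, span the augmentation ideal.

(ii) By (i), $e=\pi_1$ has image $\mathfrak a$, so $\mathfrak a=\operatorname{Ker}c$. A morphism of triples therefore restricts to a morphism of Lie bialgebras, and is determined by this restriction. Conversely, if $f$ is a morphism of Lie bialgebras, then $U(f)$ commutes with $\delta$ by (1.1).

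(iii) Consider the maps $j_1(u)=u\otimes1$ and $j_2(u)=1\otimes u$ in the convolution algebra $\operatorname{Hom}(A,A\otimes A)$. They commute because $\Delta$ is symmetric, and their product is $\Delta$. Hence $\log\Delta=\log j_1+\log j_2$, all series being finite on each vector by Lemma 1.2. For an algebra homomorphism $f$, one has $\log f=f\circ e$ on $B$. So $\Delta e=j_1e+j_2e$, that is, $ce=0$.

Thus $e$ projects $B$ onto the Lie algebra $\mathfrak a=\operatorname{Ker}c$, which is therefore free as a module. If $A/IA=U(\mathfrak g)$, then $\mathfrak a/I\mathfrak a$ is the image of $e$ modulo $I$, which is $\mathfrak g$ by (i). The bialgebra map $U(\mathfrak a)\to A$ is then bijective modulo $I$, hence bijective.

For $a\in\mathfrak a$, the equation $E_5(a)=0$ reads $(c\otimes\mathrm{id})\delta(a)=0$. So $(e\otimes\mathrm{id})\delta(a)=\delta(a)$, and by antisymmetry
$$\delta(a)=(e\otimes e)\delta(a)\in I(\mathfrak a\otimes\mathfrak a).$$
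The equation $E_4=0$ is (1.1), and it implies the cocycle identity on $\mathfrak a$. The equation $E_6=0$ is the co-Jacobi identity. $\square$

### 1.5. *The change of variables.*

The operators (1.4) allow us to apply the quantization formulas to a triple which satisfies no axioms. For any triple $x$ and any $n\ge1$, put
$$\begin{aligned}
m_n(x)&=\sum_{p,p',q\ge1}m^{(q)}\circ m_n^{p,p';q}\circ(\pi_p\otimes\pi_{p'}),\\
D_n(x)&=\sum_{p,q,q'\ge1}(m^{(q)}\otimes m^{(q')})\circ D_n^{p;q,q'}\circ\pi_p .
\end{aligned}\tag{1.5}$$
Here the words of (Q1) are evaluated on $B$, with $m-m^{op}$ as commutator and $\delta$ as cocommutator.

Both expressions are sums of words of weight $n$ in $m,c,\delta$, so they vanish modulo $I^n$. Only finitely many terms are nonzero on a given vector. This follows from Lemma 1.2, and from the fact that a word of weight $n$ in the commutator and cocommutator has at most $n$ more outputs than inputs. Define
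$$N(x)=\Big(\sum_{n\ge1}m_n(x),\ \ \frac12\sum_{n\ge1}\big(D_n(x)+D_n(x)^{op}\big),\ \ \sum_{n\ge2}\big(D_n(x)-D_n(x)^{op}\big)\Big),$$
$$F(x)=x+N(x).\tag{1.6}$$
Since $N(x)\equiv0\bmod I$, the result $F(x)$ is again a triple on $B$. Being sums of words, $N$ and $F$ are compatible with morphisms of triples and with extension of scalars.

**Proposition 1.4.** *$F(x(\mathfrak a))$ is the quantum triple of $\widehat Q(\mathfrak a)$. In particular, $F$ takes classical triples to quantum triples.*

*Proof.* By Proposition 1.3(i), for $x=x(\mathfrak a)$ the maps (1.5) are the terms $m_n,D_n$ of (1.2) on the augmentation ideal. The term $D_1-D_1^{op}$ omitted from $N$ equals $\delta$ by (Q2), and so is supplied by $x$. This proves the first claim. The second follows from Proposition 1.3(iii) and (Q3). $\square$

## 2. Inversion of the quantization functor.

### 2.1. *The main theorem.*

**Theorem 2.1.** *For every universal quantization and every local Artinian or pro-Artinian $\mathbb Q$-algebra $K$, the functor $\widehat Q:LBA_0(K)\to HA_0(K)$ is an equivalence of categories. In particular, this holds for the Etingof–Kazhdan functor.*

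The proof has two steps. In Section 2.2 we show that $F$ is invertible on all triples, because $N$ is a contraction. In Section 2.3 we show that $F^{-1}$ takes quantum triples to classical ones, because the classical equations are the leading terms of the quantum equations.

**Remark.** For their own functor, Etingof and Kazhdan stated this result in [EK2, Theorem 2.1]. They proved it for $K=k[[h]]$, by letting the Grothendieck–Teichmüller semigroup act on categories of dimodules.

The closest earlier proof is the shorter one of Enriquez and Etingof [EE], for any universal quantization over $k[[h]]$. They build a topological prop of QUE algebras by adjoining $(D-D^{op})/h$, dividing by torsion and completing. They compare it with a completed prop of co-Poisson bialgebras by Hensel's lemma, and then identify the modules over both props.

The idea that the existence of a quantization, together with its leading terms, forces invertibility is due to Enriquez and Etingof. They also invert the formula for a quantum $R$-matrix by an iteration like that of Section 2.2. What is different here is that the classical and quantum objects are solutions of two systems of equations in the same unknowns. This removes the props and their completions. It also removes the division by $h$, so Artinian rings are covered by the same argument.

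### 2.2. *Solving the equation $F(x)=y$.*

**Proposition 2.2.** *$F$ is a bijection of the set of triples on $B$. A linear map is a morphism $x\to x'$ if and only if it is a morphism $F(x)\to F(x')$.*

*Proof.* Write $x\equiv_r x'$ if the first two entries agree modulo $I^r$ and the third entries agree modulo $I^{r+1}$. Any two triples on $B$ satisfy $x\equiv_0x'$.

If $x\equiv_rx'$, then a word of weight $n$ has the same value on $x$ and $x'$ modulo $I^{r+n}$. To see this, change one letter at a time and use $\delta\equiv0\bmod I$. The first two entries of $N$ involve only weights $\ge1$, and the third only weights $\ge2$. Therefore
$$x\equiv_rx'\quad\Longrightarrow\quad N(x)\equiv_{r+1}N(x').\tag{2.1}$$

Given a triple $y$, define triples
$$x_0=y,\qquad x_{j+1}=y-N(x_j).\tag{2.2}$$
By (2.1), $x_{j+1}\equiv_jx_j$. Since $I$ is nilpotent, the sequence becomes constant, and its limit solves $F(x)=y$. By (2.1) again, two solutions are $\equiv_r$ for every $r$, hence equal.

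We already know that $F$ preserves morphisms. Conversely, let $f$ be a morphism $y\to y'$. Induction in (2.2) shows that $f$ is a morphism $x_j\to x_j'$ for all $j$, and so a morphism $F^{-1}(y)\to F^{-1}(y')$. $\square$

### 2.3. *Recovering the classical axioms.*

**Proposition 2.3.** *If $F(x)$ is quantum, then $x$ is classical.*

*Proof.* Fix a basis of $B$. Let $J_d\subset K$ be the ideal generated by the matrix entries of those $E_i(x)$ which have weight $d$. Then $J_0\subset I$, $J_d\subset I^d$, and $J_d=0$ for $d>2$. We must show that $J=J_0+J_1+J_2$ is zero.

Consider the Rees ring
$$R=K\oplus It\oplus I^2t^2\oplus\cdots\subset K[t].$$
It is a local $\mathbb Q$-algebra with nilpotent maximal ideal and residue field $k$. Since $\delta\equiv0\bmod I$, we have a triple $x_t=(m,c,t\delta)$ on $R\otimes B$, and $E_i(x_t)=t^{w_i}E_i(x)$. The entries of these six maps generate a proper graded ideal $\mathcal J\subset R$. Its part of degree $n$ is
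$$t^n\sum_{d\le n}I^{n-d}J_d\ \subset\ t^n(IJ+J_n).\tag{2.3}$$

Over $R/\mathcal J$ the triple $x_t$ is classical. So $F(x_t)$ is quantum over $R/\mathcal J$, by Proposition 1.4. By Proposition 1.1, the entries of every $E_i'(F(x_t))$ lie in $\mathcal J$.

On the other hand, (1.6) gives $F(x_t)=\big(m+O(t),\ c+O(t),\ t\delta+O(t^2)\big)$. Hence
$$E_i'(F(x_t))=t^{w_i}E_i(x)+\sum_{n>w_i}t^nE_{i,n}\tag{2.4}$$
for some $K$-linear maps $E_{i,n}$. By (2.3), the entries of $E_{i,n}$ lie in $IJ+J_n$.

Now set $t=1$ in (2.4). The left side becomes $E_i'(F(x))$, which is zero by Proposition 1.1, since $F(x)$ is quantum. We obtain
$$J_d\subset IJ+\sum_{n>d}J_n .$$
Taking $d=2,1,0$ in turn gives $J\subset IJ$. Since $I$ is nilpotent, $J=0$. $\square$

### 2.4. *Proof of Theorem 2.1.*

Suppose first that $I$ is nilpotent. Propositions 1.3(ii), 2.2 and 1.4 show that $f\mapsto U(f)$ gives bijections
$$\operatorname{Hom}(\mathfrak a,\mathfrak a')=\operatorname{Hom}\big(x(\mathfrak a),x(\mathfrak a')\big)=\operatorname{Hom}\big(F(x(\mathfrak a)),F(x(\mathfrak a'))\big)=\operatorname{Hom}\big(\widehat Q(\mathfrak a),\widehat Q(\mathfrak a')\big).$$
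So $\widehat Q$ is fully faithful.

Let $H$ be a QUE algebra, with quantum triple $y$. By Propositions 2.2 and 2.3, $x=F^{-1}(y)$ is classical. By Proposition 1.3(iii), $x\cong x(\mathfrak a)$, where $\mathfrak a\subset H$ is the image of the operator $e$ of $x$. Applying $F$ gives an isomorphism $\widehat Q(\mathfrak a)\to H$. So $\widehat Q$ is essentially surjective.

Now let $K$ be pro-Artinian. A morphism of topologically free modules is a compatible system of morphisms over the rings $K/I^n$, and $\widehat Q$ is the inverse limit of the functors over these rings. Hence $\widehat Q$ is fully faithful.

Given $H\in HA_0(K)$, the construction above yields Lie bialgebras $\mathfrak a_n\subset H/I^nH$ and isomorphisms $\widehat Q(\mathfrak a_n)\to H/I^nH$. These are compatible as $n$ varies, because the iteration (2.2) and the operator $e$ commute with extension of scalars. Lifting a basis of $\mathfrak a_1$ step by step shows that $\mathfrak a=\varprojlim\mathfrak a_n$ is topologically free. Thus $\mathfrak a\in LBA_0(K)$ and $\widehat Q(\mathfrak a)\cong H$. This proves Theorem 2.1. $\square$
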